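\documentclass[11pt,aps,amsmath,amssymb,preprint,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Nonrelativistic Expansion of Dirac Theory to All Orders:\\ Positivity and Summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study to all orders in $1/m^2$ the effective theory obtained by integrating out the high-energy components of a Dirac field in a static background. At energies below the potential, the expansion of the propagator is a Stieltjes series whose coefficients are moments of the exact Dirac spectral density. In a confining potential the series generically diverges. We prove that its Pad\'e approximants still converge to the exact propagator, for any magnetic field and for a class of potentials with no limit on their rate of growth. For central power laws we find the exact rate of divergence, which is set by the Klein tunnelling action. We then show that the fine-structure series of every level is Borel summable in any potential of power-law growth, without symmetry or smoothness assumptions. For homogeneous potentials and no magnetic field, the lateral Borel sums are the Dirac resonances.
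\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A low-energy effective action is an expansion in the inverse of a heavy scale. Dimensional analysis fixes the power of that scale in front of each operator, but not how the matrix elements grow with the order. It therefore leaves two questions open: whether the expansion can be summed, and whether the sum retains the physics of the fields that were eliminated.

The Dirac field in a static background is a natural place to ask these questions. Santos and Gomes \cite{SG} integrated out its high-energy components, ordered the resulting operators by an anisotropic dimensional analysis, and recovered the first relativistic correction of Foldy and Wouthuysen \cite{FW} after normalizing the wave function by hand. Higher terms can be generated formally, order by order \cite{MRR,BKP,Kutzelnigg}. Their sum is understood when the potential is dominated by the kinetic term, in which case the expansion converges \cite{Titchmarsh,Hunziker,GGT,White}.

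A confining potential is different. It lifts the negative-energy continuum up to the Pauli levels, and these decay by Klein tunnelling. Here the known general results are spectral concentration, the existence of resonances, and asymptotic expansions and width estimates for them \cite{Veselic,ABN,IY}. The work closest to ours is that of Giachetti and Grecchi \cite{GG}, who applied distributional Borel summation to the quadratic potential without magnetic field. In one dimension they reduced the problem to a quartic oscillator and found the large orders numerically. In three dimensions they discussed the radial equation, with the expansion parameter frozen in its singular terms.

In this work we sum the expansion in three dimensions for general static fields. Our starting point is that the exact propagator can be written in terms of the resolvent of a positive operator, with $1/m^2$ as the spectral parameter. This gives positivity of all the corrections, a dispersion relation in the mass, convergence of Pad\'e approximants, and the exact large-order growth for central power laws. The same estimates give Borel summability of the levels. The four results are stated in italics, as (I)--(IV), in Sec.~\ref{S3}. To our knowledge they are new.

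The methods have well-known ancestors. The model for the whole discussion is the anharmonic oscillator, with its Pad\'e summation \cite{LMSW}, its Borel summation \cite{GGS} and its relation between large orders and tunnelling \cite{BW}. We also use exponential weights \cite{Agmon}, their application to perturbation series \cite{HP}, and complex dilations \cite{AC}.

The paper is organized as follows. In Sec.~\ref{S2} we write the effective action to all orders and bound the error of truncating it. Sec.~\ref{S3} contains the resummation of the propagator and of the fine structure. Sec.~\ref{S4} collects final remarks. The longer proofs are given in four appendices.

\section{Effective Action to All Orders}\label{S2}

We start from the Lagrangian of Ref.~\cite{SG} for the two-component spinors $\psi_L$ and $\psi_H$, after the rescaling $t\to mt$, $A_0\to A_0/m$. With $\psi=\psi_L$, $\chi=m\psi_H$ and $\ep=1/m^2$, it reads
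\begin{equation}
\mathcal L=\psi^\dagger iD_0\psi+\chi^\dagger(2+\ep\, iD_0)\chi-\psi^\dagger\Pi\chi-\chi^\dagger\Pi\psi ,
\end{equation}
where $iD_0=i\partial_t-U$, $U=eA_0$ and $\Pi=\vec\sigma\cdot(-i\vec\nabla-e\vec A)$. In these variables the $1/m$ expansion is the usual $1/c$ expansion. Integrating out $\chi$ and dropping the $\psi$-independent determinant gives
\begin{equation}
S_{eff}=\int d^3x\,dt\;\psi^\dagger\Big[iD_0-\frac12\Pi^2-\sum_{n\ge1}\frac{(-\ep)^n}{2^{n+1}}\,\Pi(iD_0)^n\Pi\Big]\psi .
\label{seff}
\end{equation}
Ref.~\cite{SG} keeps the term $n=1$.

Throughout, $U$ and $\vec A$ are static and continuous, and $U$ is bounded below. We choose the zero of energy so that $\inf U=0$. Nothing else is required of $\vec A$ unless we say so. At frequency $E$ the kernel of $-\mathcal L$ is
\begin{equation}
\K(E,\ep)=\begin{pmatrix}U-E&\Pi\\ \Pi&\ep(U-E)-2\end{pmatrix},
\label{kernel}
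\end{equation}
and the exact propagator $G(E,\ep)$ of $\psi$ is the upper left block of $\K^{-1}$. For $\ep\ne0$ it is also the upper left block of $(H(\ep)-E)^{-1}$, where
\begin{equation}
H(\ep)=\begin{pmatrix}U&m\Pi\\ m\Pi&U-2m^2\end{pmatrix}
\end{equation}
is the Dirac Hamiltonian minus the rest energy. At $\ep=0$ we get the resolvent $G_0=(H_P-E)^{-1}$ of the Pauli Hamiltonian $H_P=\frac12\Pi^2+U$. Inserting the vertices of (\ref{seff}) produces the formal series
\begin{equation}
G(E,\ep)\sim\sum_{n\ge0}\ep^nG_n(E),\qquad G_1=-\tfrac14\,G_0\Pi(U-E)\Pi G_0 .
\label{series}
\end{equation}

The $n$-th vertex contains $(U-E)^n$, so its size depends on a competition between the growth of the potential and the decay of the wave function. To measure this, fix $E_0<0$ and set
\begin{equation}
W=U-E_0,\qquad \rho(x)=\inf_{\text{paths}}\int_0^x\sqrt W\,|dx|,\qquad M(n)=\sup_x W(x)\,e^{-\rho(x)/n}.
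\end{equation}
The function $M$ is nondecreasing, and we assume from now on that it is finite for all $n>0$. Another choice of $E_0$ changes $W$ and $\rho$ only by bounded factors. We call a source $f$ \emph{localized} if $e^{\eta\rho}f\in L^2$ for some $\eta>0$.

In Appendix~\ref{AA} we prove that, for localized $f$ and $\delta\le\arg\ep\le2\pi-\delta$,
\begin{equation}
\Big\|G(E,\ep)f-\sum_{n<N}\ep^nG_n(E)f\Big\|\le\big[C\,M(CN)\,|\ep|\big]^N,\qquad N\ge1,
\label{rem}
\end{equation}
with $C$ independent of $N$ and $\ep$. This holds for every real $E<0$. If $U\to\infty$ at infinity, it also holds for small $|\ep|$, uniformly for $E$ in a compact set that avoids the spectrum of $H_P$.

The condition that will ensure summability is
\begin{equation}
\sum_{n\ge1}M(n)^{-1/2}=\infty .
\label{carleman}
\end{equation}
It is satisfied by two large families of potentials.

First, let $c(1+|x|)^a\le W\le C(1+|x|)^b$ with $0\le a\le b\le a+2$. Then $\rho\ge c'|x|^{1+a/2}$, and hence
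\begin{equation}
M(n)\le Cn^{s},\qquad s=\frac{2b}{a+2}\le2 .
\label{power}
\end{equation}
This includes every potential of at most quadratic growth. It also includes every $W$ comparable to $1+|x|^k$, for which $s=2k/(k+2)$.

Second, let $W$ be comparable to $y(|x|)^{-2}$, where $y>0$ is continuously differentiable, convex and decreasing to zero. Examples are $e^{|x|}$ and $\exp(e^{|x|})$, and there is no limit on the rate of growth. Now $\rho\ge c\int_0^{|x|}dr/y$, so
\begin{equation}
M(n)^{-1/2}\ge c'\inf_r\;y(r)\exp\Big(\frac{c}{2n}\int_0^r\frac{dr'}{y}\Big).
\end{equation}
By convexity the infimum is attained at the first point $r_n$ where $|y'|\le c/2n$. It is therefore at least $y(r_n)=\int_{r_n}^\infty|y'|\,dr$. The number of $n$ with $r_n\le r$ is the integer part of $c/2|y'(r)|$, so that
\begin{equation}
\sum_ny(r_n)\ge\int_0^\infty\Big(\frac c2-|y'|\Big)dr=\infty .
\end{equation}
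For this family, (\ref{carleman}) holds because space is infinite.

\section{Resummation of the Low-Energy Expansion}\label{S3}

In the first three subsections $E<0$ is real, and we take $E_0=E$, so that $W=U-E$ is bounded away from zero. In the last one we move to the energies of the levels.

\subsection{Positivity and Pad\'e Summation}

The action (\ref{seff}) came from eliminating $\chi$. To find its sum we eliminate $\psi$ instead. Define
\begin{equation}
T=W^{-1/2}\,\Pi\,W^{-1/2},\qquad L=T^2+\frac2W .
\end{equation}
The operator $T$ is essentially self-adjoint on the spinors $g=W^{1/2}\chi$ with $\chi\in H^1$ of compact support. Indeed, $T^\dagger g=\pm ig$ means $\Pi\chi=\pm iW\chi$. Pairing this with $\zeta^2\chi$, where $\zeta$ is a cutoff at radius $R$, the imaginary part gives $\|\zeta g\|^2=O(1/R)$, so $g=0$. Thus $L$ is self-adjoint, positive and injective. It does not depend on the mass.

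Given a source $f$, put $w=W^{-1/2}f$. For $\ep\notin[0,\infty)$, the inequality $T^2\le L$ shows that $g=(L-\ep)^{-1}Tw$ is well defined and lies in the domain of $T$. The spinors
\begin{equation}
\chi=W^{-1/2}g,\qquad \psi=W^{-1/2}(w-Tg)
\end{equation}
are square integrable and satisfy
\begin{equation}
W\psi+\Pi\chi=f,\qquad \Pi\psi+(\ep W-2)\chi=W^{1/2}\big[Tw-(L-\ep)g\big]=0 .
\end{equation}
Since $\K$ is invertible (Appendix~\ref{AA}), $\psi=Gf$. Therefore
\begin{equation}
\G(\ep)\equiv\langle f,G(E,\ep)f\rangle=\|w\|^2-\int_0^\infty\frac{d\nu_{f}(\lambda)}{\lambda-\ep},\qquad \nu_f(I)=\|1_I(L)Tw\|^2 .
\label{spectral}
\end{equation}
Here $\nu_f$ is a positive measure, and $\int d\nu_f/\lambda\le\|w\|^2$ because $T^2\le L$.

Let $f$ be localized. We insert in (\ref{spectral}) the identity
\begin{equation}
\frac1{\lambda-\ep}=\sum_{n<N}\frac{\ep^n}{\lambda^{n+1}}+\frac{\ep^N}{\lambda^N(\lambda-\ep)}
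\end{equation}
and let $\ep\to0^-$. Comparing with (\ref{rem}), monotone convergence and induction on $N$ give
\begin{equation}
a_n\equiv-\langle f,G_n(E)f\rangle=\int_0^\infty\frac{d\nu_f(\lambda)}{\lambda^{n+1}},\qquad n\ge1 .
\label{moments}
\end{equation}
So the $a_n$ are the moments of a positive measure in the variable $1/\lambda$. By (\ref{rem}) they obey $a_n\le[C\,M(Cn)]^n$, and (\ref{carleman}) then implies $\sum_na_n^{-1/2n}=\infty$.

This is Carleman's condition for a Stieltjes series. Under it the moments determine the measure, and the Pad\'e approximants $[N/N]$ and $[N+1/N]$ converge locally uniformly off the cut. They bracket the function on the opposite half-axis, and the point measures formed by their poles and residues converge to the measure \cite{Pade}. We conclude:

\medskip\noindent{\bf (I)} \emph{For $E<0$ and localized $f$, all the corrections $\langle f,G_nf\rangle$ with $n\ge1$ are nonpositive, and the matrices $(a_{i+j+1})_{i,j\ge0}$ and $(a_{i+j+2})_{i,j\ge0}$ are positive semidefinite. If (\ref{carleman}) holds, the approximants $[N/N]$ and $[N+1/N]$ of the series converge to the exact $\G(\ep)$, locally uniformly on the whole cut plane $\ep\notin[0,\infty)$. For $\ep<0$ they satisfy $[N/N]\le\G\le[N+1/N]$. The magnetic field is arbitrary.}\medskip

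The mass need not be large. In particular, the approximants converge for every real $m>0$ with a Feynman regulator $m^2\to m^2-i\eta$, for any $\eta>0$.

\subsection{Comparison to the Dirac Spectrum}

Physical masses lie on the cut, where $\nu_f$ is the discontinuity of (\ref{spectral}). It remains to relate this measure to the self-adjoint Hamiltonian $H(\ep)$. The imaginary part of $\K$ is negative definite when we either add a positive imaginary part to $E$ or a negative one to $\ep$. These two limits are therefore boundary values of one holomorphic function. In Appendix~\ref{AB} we show that they agree as distributions in $(E,\ep)$. Writing $\nu_{f,E}$ to display the energy, this gives:

\medskip\noindent{\bf (II)} \emph{Let $F=(f,0)$, and let $\alpha$ and $\beta$ be smooth functions with compact support in $(-\infty,0)$ and $(0,\infty)$, respectively. Then}
\begin{equation}
\int d\ep\,\beta(\ep)\,\langle F,\alpha(H(\ep))F\rangle=\int dE\,\alpha(E)\int\beta(\lambda)\,d\nu_{f,E}(\lambda).
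\label{dispersion}
\end{equation}

Thus $\nu_{f,E}$ is the exact Dirac spectral density at energy $E$, regarded as a function of $1/m^2$, and (\ref{moments}) is a dispersion relation in the mass. The Pauli theory has no states at $E<0$. The weight there belongs to the negative-energy branch, lifted by the potential. Every relativistic correction is a moment of that weight, and under (\ref{carleman}) the poles and residues of the Pad\'e approximants reconstruct it.

\subsection{Large Orders}

By (\ref{moments}), the radius of convergence of $\sum a_n\ep^n$ is the bottom of the support of $\nu_f$. For bounded $U$ it is at least $2/\sup W$, in agreement with the known convergence theorems.

For confining potentials the radius is generically zero. Let $U\to\infty$, and let $\vec A$ be smooth with bounded magnetic field. Bump functions of unit size, placed far away and written in a local gauge with bounded vector potential, show that the spectrum of $L$ reaches $0$. Hence $P=1_{[0,1/j)}(L)$ is nonzero for every integer $j\geq1$.

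Suppose that $TP=0$. On the range of $P$ we would have $L=2/W$, so this range would be invariant under multiplication by bounded functions of $W$. It would then contain a spinor of compact support, giving a compactly supported solution of $\Pi\chi=0$. This contradicts unique continuation for $\Pi^2\chi=0$ \cite{Aronszajn}. So the sources with $\nu_f([0,1/j))=0$ form a proper closed subspace of the Banach space $\{f:e^\rho f\in L^2\}$. By Baire's theorem, the radius is zero for all $f$ outside a meagre set.

For power laws we can say how fast the series diverges. Let $U(x)/|x|^k\to\gamma>0$, with $k>0$. A particle reaches the negative-energy branch where $\ep W=2$, after crossing a barrier in which its imaginary momentum is $\sqrt{W(2-\ep W)}$. For small $\ep$ the action of this barrier is asymptotic to $S\ep^{-1/s}$, with
\begin{equation}
s=\frac{2k}{k+2},\qquad S=\gamma^{-1/k}\int_0^{2^{1/k}}\sqrt{\xi^k(2-\xi^k)}\,d\xi .
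\label{action}
\end{equation}
In Appendix~\ref{AC} we prove, for compactly supported $f$, that
\begin{equation}
\ln\nu_f([0,\ep])\le-(2S+o(1))\,\ep^{-1/s},\qquad\ep\to0 ,
\label{tail}
\end{equation}
and that equality holds if $U$ is central, $\vec A=0$ and $f\neq0$.

Now $a_n=(n+1)\int_0^\infty\nu_f([0,\lambda])\lambda^{-n-2}d\lambda$. The region $\lambda>\lambda_0$ contributes only $O(\lambda_0^{-n})$. For small $\lambda$ we use (\ref{tail}) together with
\begin{equation}
\int_0^\infty\lambda^{-n-2}e^{-2S\lambda^{-1/s}}d\lambda=\frac{s\,\Gamma(s(n+1))}{(2S)^{s(n+1)}} .
\end{equation}
The result is:

\medskip\noindent{\bf (III)} \emph{Let $U$ be central with $U(r)/r^k\to\gamma>0$, and let $\vec A=0$. For every $E<0$ and every nonzero source of compact support,}
\begin{equation}
\lim_{n\to\infty}\Big[\frac{a_n}{\Gamma(1+sn)}\Big]^{1/n}=(2S)^{-s}.
\label{large}
\end{equation}
\emph{For noncentral $U$ with the same asymptotics and arbitrary $\vec A$, the right-hand side bounds the upper limit.}\medskip

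For the linear potential, $s=2/3$ and $2S=\pi/\gamma$. Undoing the rescaling, $2S\ep^{-1/s}=\pi m^2/|e\vec E|$, which is the Schwinger exponent \cite{Schwinger}. For $U=|x|^2/2$ we get $s=1$ and $2S=8/3$, so $a_n$ grows like $(3/8)^nn!$. The same rate was found numerically in Ref.~\cite{GG} for the lowest level of the one-dimensional oscillator.

\subsection{Fine Structure to All Orders}

We now assume that $U\to\infty$ and that $M(n)\le Cn^s$ for some $s<2$. By (\ref{power}), this covers every confining potential of power-law growth. Let $E_*$ be an eigenvalue of $H_P$ of multiplicity $\ell$, and let $\mathcal C$ be a small circle centered on it. Choose localized spinors $f_1,\dots,f_\ell$ whose projections on the eigenspace form an orthonormal basis. The eigenfunctions themselves are one possible choice. Define the matrices
\begin{equation}
Z^{(p)}_{ij}(\ep)=-\frac1{2\pi i}\oint_{\mathcal C}E^p\,\langle f_i,G(E,\ep)f_j\rangle\,dE,\qquad h=(Z^{(0)})^{-1/2}Z^{(1)}(Z^{(0)})^{-1/2}.
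\label{heff}
\end{equation}
Since $Z^{(0)}(0)=1$, the matrix $h$ is defined for small $\ep$ in each sector $\delta\le\arg\ep\le2\pi-\delta$.

The eigenvalues of $h$ are exactly those of $H(\ep)$ inside $\mathcal C$. To see this, let $Q$ be the Riesz projection of $H(\ep)$ for $\mathcal C$, which has rank $\ell$ by Appendix~\ref{AA}. Let $\iota$ map the standard basis of $\mathbb C^\ell$ to the spinors $(f_i,0)$. Then $Z^{(p)}=\iota^\dagger H^pQ\iota$. As $Z^{(0)}$ is invertible, $Q\iota$ is an isomorphism onto the range of $Q$. Hence $HQ\iota=Q\iota h'$ for a matrix $h'$ similar to the restriction of $H$ to that range. It follows that $Z^{(1)}=Z^{(0)}h'$, and $h$ is similar to $h'$.

The Taylor coefficients of $h$ are Hermitian, because $G_n(E)^\dagger=G_n(\bar E)$. If the $f_i$ are eigenfunctions, (\ref{series}) gives
\begin{equation}
Z^{(0)}_{ij}=\delta_{ij}-\frac\ep4\langle f_i,\Pi^2f_j\rangle+\cdots,\qquad h_{ij}=E_*\delta_{ij}+\frac\ep4\langle\Pi f_i,(U-E_*)\Pi f_j\rangle+\cdots .
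\end{equation}
The square root of $Z^{(0)}$ reproduces the factor $1-\Pi^2/8m^2$ that is imposed in Ref.~\cite{SG}. Using $\Pi^2f_j=2(E_*-U)f_j$, the correction to $h$ is the matrix of their fine-structure Hamiltonian
\begin{equation}
H_1=-\frac\ep8\big(\Pi^2U+U\Pi^2-2\Pi U\Pi+\Pi^4\big).
\end{equation}

We turn to the sum of the whole series. Call a function \emph{of order $s$} in an open sector if, on each closed subsector and for small $|\ep|$, it is holomorphic and has an expansion $\sum c_n\ep^n$ with $N$-th remainder at most $C^{N+1}\Gamma(1+sN)|\ep|^N$. We need two standard facts \cite{GGS,Balser}.

(a) This class is closed under sums, products, composition with holomorphic functions, integration over a parameter when the bounds are uniform, and division by $\ep$ when $c_0=0$.

(b) If the sector has opening greater than $s\pi$, the series determines the function. More precisely, $B(z)=\sum c_nz^n/\Gamma(1+sn)$ converges near $0$ and continues along every direction lying more than $s\pi/2$ from both edges of the sector. For small $\ep$ the function equals
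\begin{equation}
\int_0^{\infty e^{i\vartheta}}e^{-t}\,B(\ep t^s)\,dt,\qquad|\vartheta|<\pi/2,
\label{borel}
\end{equation}
whenever $\arg\ep+s\vartheta$ is such a direction.

By (\ref{rem}) and (a), $h$ is of order $s$ in $0<\arg\ep<2\pi$. This opening exceeds $s\pi$, so (b) applies.

The individual eigenvalues are reached by the reduction process of degenerate perturbation theory \cite{Kato}. If all the coefficients of $h$ are multiples of the identity, its traceless part has zero series and vanishes by (b). Otherwise $h=p(\ep)+\ep^jh_1$, where $p$ is a real polynomial, $h_1$ is of order $s$, and $h_1(0)$ is Hermitian and not scalar. We apply (\ref{heff}) to the resolvent of $h_1$ around each eigenvalue of $h_1(0)$. This gives smaller matrices, again of order $s$ and with Hermitian coefficients. By induction on $\ell$, each eigenvalue of $h$ is of order $s$, with real coefficients.

To reach the physical axis we need more. Let $\vec A=0$, and let $U$ be homogeneous of degree $k>0$ and positive away from the origin. Its angular dependence may be any continuous function. In Appendix~\ref{AD} we show that $Z^{(0)}$ and $Z^{(1)}$ are then of order $s=2k/(k+2)$ in the larger sector
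\begin{equation}
-\frac{s\pi}2<\arg\ep<2\pi+\frac{s\pi}2 .
\label{big}
\end{equation}
At $\arg\ep=0$ and $2\pi$, the eigenvalues of $h$ are eigenvalues of the complex-dilated Dirac Hamiltonian, which is how the resonances are defined \cite{ABN,IY}. The reduction above applies unchanged in (\ref{big}), and (b) now allows every direction except the positive axis. We obtain:

\medskip\noindent{\bf (IV)} \emph{Let $U\to\infty$ with $M(n)\le Cn^s$, $s<2$, and let $\vec A$ be arbitrary. Each Pauli level of multiplicity $\ell$ gives $\ell$ real fine-structure series. Each is Borel summable of order $s$, and for small $\ep$ in any closed subsector of $0<\arg\ep<2\pi$ the sums are exactly the eigenvalues of $H(\ep)$ near that level. If $\vec A=0$ and $U$ is homogeneous as above, the Borel transforms continue to the whole plane off the positive axis. For large real $m$, the two lateral sums, given by (\ref{borel}) with small $\vartheta>0$ and $\vartheta<0$, are then the Dirac resonances and their complex conjugates.}\medskip

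The widths of these resonances vanish at every finite order, yet they are fixed by the series.

\section{Final Remarks}\label{S4}

We have extended the effective field theory treatment of the nonrelativistic limit from its first correction to the sum of all of them. In a confining potential, the operators that power counting calls irrelevant have matrix elements that grow fast enough to destroy convergence. This growth is the trace left by the field that was integrated out. The coefficients are moments of the negative-energy spectral weight, and under (\ref{carleman}) they determine it. No derivative of the potentials entered the summability proofs, which is an advantage of the action (\ref{seff}) over the Foldy--Wouthuysen form.

The results have limits. The fields are static and external. The potential is continuous and bounded below, so extended nuclei are covered but point nuclei and uniform electric fields are not. The exact growth (\ref{large}) is proved for the propagator, whereas for the levels we prove only an upper bound of the same factorial order. Finally, we have not shown that (\ref{carleman}) is necessary. It would be interesting to know whether there are potentials for which all the corrections exist but fail to determine $\nu_f$.

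\appendix

\section{Bound on the Remainder}\label{AA}

For use in Appendix~\ref{AD}, we replace the entry $-2$ in (\ref{kernel}) by $-2\tau$, with $|\tau|\ge1/2$. We call $(\tau,\ep)$ \emph{admissible} if $1$, $\tau$ and $-\ep$ lie in a common sector of opening $\pi-\delta$. The value $\ep=0$ is allowed. For $\tau=1$ this means $\delta\le\arg\ep\le2\pi-\delta$.

We take $\K$ on its maximal domain in $L^2$. By ellipticity, the elements of this domain are locally $H^1$. A cutoff at radius $R$ commutes with $\K$ up to $O(1/R)$, so the compactly supported $H^1$ spinors form a core. The adjoint is therefore obtained by conjugating the parameters. The same argument shows that $H(\ep)$ is self-adjoint for $\ep>0$.

\emph{Invertibility.} Let $E=E_0$. For $\Psi=(\psi,\chi)$ in the core, write $\K\Psi=(F_1,F_2)$. The terms with $\Pi$ cancel in
\begin{equation}
\langle F_1,\psi\rangle-\langle\chi,F_2\rangle=\|W^{1/2}\psi\|^2+2\tau\|\chi\|^2-\ep\|W^{1/2}\chi\|^2 .
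\end{equation}
Put $\Lambda=\mathrm{diag}(W^{1/2},1)$. For admissible parameters the modulus of the right-hand side is at least $\sin(\delta/2)\|\Lambda\Psi\|^2$. Hence
\begin{equation}
\|\Lambda\Psi\|\le C_0\|\Lambda^{-1}\K\Psi\|,\qquad C_0=1/\sin(\delta/2).
\label{apriori}
\end{equation}
This extends to the whole domain and holds for the adjoint too, so $\K$ has a bounded inverse.

If $U$ is replaced by $\min(U,j)$, the inverse obeys the same bound and is holomorphic in the parameters. As $j\to\infty$ the operators converge on the core, so the inverses converge strongly. Thus $\K^{-1}$ is holomorphic as well.

\emph{Weights.} Suppose that (\ref{apriori}) holds for some $(E,\ep)$, with some constant $C_0$. Let $\varphi=\min(\eta\rho,j)$, so that $|\nabla\varphi|\le\eta\sqrt W$. Then
\begin{equation}
\K e^\varphi\Psi=e^\varphi\K\Psi-i\,\vec\sigma\cdot\vec\nabla\varphi\;e^\varphi(\chi,\psi).
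\end{equation}
After multiplication by $\Lambda^{-1}$, the last term has norm at most $\eta\|\Lambda e^\varphi\Psi\|$. For $\eta\le1/2C_0$ it can be absorbed in (\ref{apriori}). Letting $j\to\infty$,
\begin{equation}
\|e^{\eta\rho}\K^{-1}e^{-\eta\rho}\|\le C,\qquad0\le\eta\le1/2C_0 .
\label{weight}
\end{equation}

\emph{Expansion.} Suppose that (\ref{apriori}) holds at $(E,\ep)$ and at $(E,0)$. Define $\Psi_n=(\psi_n,\chi_n)$ by
\begin{equation}
\K(E,0)\Psi_0=(f,0),\qquad\K(E,0)\Psi_{n+1}=-\big(0,(U-E)\chi_n\big).
\end{equation}
For $\tau=1$, eliminating the $\chi_n$ reproduces the vertices of (\ref{seff}), so $\psi_n=G_nf$. Applying $\K(E,\ep)$ to the partial sum, we find
\begin{equation}
\K(E,\ep)^{-1}(f,0)-\sum_{n<N}\ep^n\Psi_n=-\ep^N\K(E,\ep)^{-1}\big(0,(U-E)\chi_{N-1}\big).
\label{exact}
\end{equation}
Choose $\eta>0$ such that (\ref{weight}) holds and $e^{\eta\rho}f\in L^2$. We estimate $\Psi_n$ with the weight $e^{\eta(1-n/N)\rho}$. Each factor $U-E$ uses up $e^{-\eta\rho/N}$ and costs at most $CM(N/\eta)$. Each inverse costs a constant, by (\ref{weight}). So the norm of (\ref{exact}) is at most
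\begin{equation}
\big[C\,M(N/\eta)\,|\ep|\big]^N\,\|e^{\eta\rho}f\| .
\label{rem2}
\end{equation}
This proves (\ref{rem}) for real $E<0$.

\emph{Other energies.} Let $U\to\infty$. With $J=\mathrm{diag}(1,\ep)$ and $X(\ep)=\K(E_0,\ep)^{-1}J$, we have
\begin{equation}
\K(E,\ep)=\K(E_0,\ep)\big[1-(E-E_0)X(\ep)\big].
\label{factor}
\end{equation}
We claim that $X(\ep)\to X(0)$ in norm as $\ep\to0$ through admissible values. The second column is $O(\ep)$. For the first column, split a source $f$ into its parts in $\{W>j\}$ and $\{W\le j\}$. By (\ref{apriori}), the first part contributes at most $Cj^{-1/2}\|f\|$, uniformly in $\ep$. The second lies in a fixed compact set, so (\ref{rem2}) with $N=1$ bounds its contribution to $X(\ep)-X(0)$ by $C_j|\ep|\,\|f\|$. This proves the claim.

The operator $X(0)$ has zero second column, and its upper left block is the resolvent of $U+\Pi^2/2\tau$ at $E_0$. This resolvent is compact by Rellich's theorem, since $U\to\infty$. On a compact set of energies avoiding the eigenvalues, the bracket in (\ref{factor}) therefore has a uniformly bounded inverse for small $\ep$. This gives $\|\Psi\|\le C\|\Lambda^{-1}\K(E,\ep)\Psi\|$. Since $\K(E,\ep)-\K(E_0,\ep)$ is bounded, (\ref{apriori}) follows at $E$ with a larger constant, and so does (\ref{rem}).

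Finally, $\K(E,\ep)^{-1}J$ is conjugate to $(H(\ep)-E)^{-1}$ by $\mathrm{diag}(1,\sqrt\ep)$, and it converges in norm on $\mathcal C$. Its Riesz projection thus has the same rank $\ell$ as at $\ep=0$. The Pauli eigenfunctions are obtained by integrating $G_0(E)f$ over $\mathcal C$, with $f$ of compact support, so they are localized by (\ref{weight}).

\section{Boundary Values}\label{AB}

Let $E$ and $\ep$ range over the supports of $\alpha$ and $\beta$, which we may take to be real functions. For $0\le\eta_1,\eta_2\le1$,
\begin{equation}
\mathrm{Im}\,\K(E+i\eta_1,\ep-i\eta_2)=-\mathrm{diag}\big(\eta_1,\;\ep\eta_1+\eta_2(U-E)\big).
\end{equation}
So $\|\K^{-1}\|\le C/\eta_1$ when $\eta_1>0$. At $\eta_1=0$, (\ref{apriori}) gives $\|\K^{-1}\|\le C/\eta_2$. A Neumann series extends the latter bound to $\eta_1\le c\eta_2$. Altogether, $\|\K^{-1}\|\le C/|\eta|$.

As in Appendix~\ref{AA}, the inverse is holomorphic in the open quadrant. It is strongly continuous up to the edges, away from $\eta=0$, because $\K$ is continuous on the core. Consider
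\begin{equation}
I(\eta)=\int dE\,d\ep\;\alpha(E)\beta(\ep)\,\langle f,G(E+i\eta_1,\ep-i\eta_2)f\rangle .
\end{equation}
By the Cauchy--Riemann equations, derivatives in $\eta$ can be moved onto $\alpha\beta$. The second derivatives of $I$ are thus $O(1/|\eta|)$, and its gradient is $O(\ln(1/|\eta|))$. Hence $I$ has a limit at $\eta=0$, and this limit is the same along both edges.

Along $\eta_2=0$, the spectral theorem for $H(\ep)$ shows that $\mathrm{Im}\,I/\pi$ tends to the left-hand side of (\ref{dispersion}). Along $\eta_1=0$, (\ref{spectral}) shows that it tends to the right-hand side. Dominated convergence applies in both cases, in the second because $\int d\nu_{f,E}/\lambda\le\|w\|^2$.

\section{Tunnelling Estimates}\label{AC}

\emph{Upper bound.} Let $f$ be supported inside an open ball, and put $\ep'=(1+\delta)\ep$ with $0<\delta\le1$. Let $d$ be the distance from the ball to the region $\{\ep'W\ge2\}$, in the metric $W(2-\ep'W)_+\,dx^2$. Let $\varphi(x)$ be the smaller of $d$ and the distance from the ball to $x$. Define
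\begin{equation}
Y=(\ep'-2/W)_+,\qquad\tilde L=L+Y=T^2+\max(2/W,\ep').
\end{equation}
We have $0\le Y\le\ep'$, and $\varphi=d$ wherever $Y\ne0$.

Since $[T,\varphi]=-i\vec\sigma\cdot\vec\nabla\varphi/W$ and $|\nabla\varphi|^2/W^2\le(2/W-\ep')_+$,
\begin{equation}
\mathrm{Re}\,\langle e^{2\varphi}g,\tilde Lg\rangle\ge\|Te^\varphi g\|^2+\ep'\|e^\varphi g\|^2 .
\end{equation}
This gives $\|e^\varphi\tilde L^{-1}e^{-\varphi}\|\le1/\ep'$. For $g=\tilde L^{-1}Tw$ the left-hand side equals $\mathrm{Re}\langle Te^\varphi g,w\rangle$, because $\varphi=0$ on the ball. Hence also $\|e^\varphi\tilde L^{-1}Tw\|\le\|w\|/2\sqrt{\ep'}$.

Let $P=1_{[0,\ep]}(L)$. Iterating the identity $P=LP\tilde L^{-1}+PY\tilde L^{-1}$, we obtain
\begin{equation}
PTw=\sum_{j\ge0}L^jPY\tilde L^{-j-1}Tw .
\end{equation}
The $j$-th term has norm at most $(\ep/\ep')^j\sqrt{\ep'}\,e^{-d}\|w\|/2$. Therefore
\begin{equation}
\nu_f([0,\ep])\le2\ep\,\delta^{-2}\,\|w\|^2e^{-2d},
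\end{equation}
for any $U$ and $\vec A$. If $U/|x|^k\to\gamma$, a path from the ball to the region must cross all the intermediate radii. Rescaling them gives $d\ge(S-o(1))\ep'^{-1/s}$. Letting $\ep\to0$ and then $\delta\to0$ proves (\ref{tail}).

\emph{Lower bound.} Let $U$ be central and $\vec A=0$. The measure $\nu_f$ is a sum of positive contributions from the partial waves. Choose one in which $f$ has a nonzero component $f_\kappa(r)\Omega_\kappa/r$, where $\Omega_\kappa$ is a spinor harmonic. With $\psi=u\,\Omega_\kappa/r$ and $\chi=iv\,\Omega_{-\kappa}/r$, the equation $Lg=\lambda g$ becomes
\begin{equation}
v'=\frac\kappa rv+Wu,\qquad u'=-\frac\kappa ru+(2-\lambda W)v .
\label{radial}
\end{equation}
This is a Sturm--Liouville problem for $r^{-\kappa}v$. Iterating its integral form from $r=0$ gives a regular solution $(u_\lambda,v_\lambda)$ that is entire in $\lambda$ and real for real $\lambda$.

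Whenever such a solution lies in the domain of the operator near one endpoint, the expansion theorem \cite{EGNT} provides a measure $\mu$ with the following property. The map $g\mapsto\hat g(\lambda)=\int Wv_\lambda v\,dr$ is unitary onto $L^2(d\mu)$ and turns $L$ into multiplication by $\lambda$.

Integrating by parts for $w$ in the core, and then passing to the limit, the transform of $Tw$ is $-\phi(\lambda)$, where $\phi(\lambda)=\int u_\lambda f_\kappa\,dr$. So $d\nu_f\ge|\phi|^2d\mu$. The function $\phi$ is entire. It is not identically zero, because $\vec\sigma\cdot\vec\nabla$ has no kernel in $L^2$ and $T$ is therefore injective. Thus $|\phi(\lambda)|\ge c\lambda^p$ for some $p$ and all small $\lambda>0$. It remains to bound $\mu$ from below.

Fix a small $\delta$, and let $R=(2/\gamma\ep)^{1/k}$. Take for $v$ a bump function on the shell $(1-\delta)R<r<R$. For small $\ep$ we have $|2/W-\ep|\le C\delta\ep$ on the shell, and $\|Tg\|\le C_\delta\,\ep\|g\|/R$. It follows that
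\begin{equation}
\|(L+\ep)^{-1/2}(L-\ep)g\|\le\|Tg\|+\ep^{-1/2}\|(2/W-\ep)g\|\le C'\delta\sqrt\ep\,\|g\| .
\end{equation}
So at least half of the spectral weight of $g$ lies in $I=\{|\lambda-\ep|\le C_1\delta\ep\}$, with $C_1$ independent of $\delta$. The Cauchy--Schwarz inequality for $\hat g$ now gives
\begin{equation}
\frac12\le\mu(I)\,\sup_{\lambda\in I}\int_{(1-\delta)R}^RWv_\lambda^2\,dr .
\label{mu}
\end{equation}

To bound $v_\lambda$, put $\xi=(\gamma\ep)^{1/k}r$ and
\begin{equation}
a^2=2-\xi^k+C_2\delta,\qquad b^2=\xi^k+C_2\delta,\qquad\mathcal N^2=a^2v_\lambda^2+b^2u_\lambda^2/\ep .
\end{equation}
For a suitable $C_2$ and small $\ep$, we have $\ep W\le b^2$ and $|2-\lambda W|\le a^2$ whenever $r\le R$ and $\lambda\in I$. Then (\ref{radial}) implies
\begin{equation}
(\ln\mathcal N)'\le\frac{ab}{\sqrt\ep}+\frac{|\kappa|}r+\frac{|a'|}a+\frac{|b'|}b .
\end{equation}
We integrate from $r=1$, where $\mathcal N=O(\ep^{-1/2})$. The last three terms contribute $O(\ln(1/\ep))$, since $a$ and $b$ are monotone. The first contributes at most $S_\delta\ep^{-1/s}$, with $S_\delta\to S$ as $\delta\to0$. By (\ref{mu}) and the bound on $\phi$,
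\begin{equation}
\ln\nu_f(I)\ge-(2S_\delta+o(1))\,\ep^{-1/s}.
\end{equation}
Since $I\subset[0,(1+C_1\delta)\ep]$, letting $\ep\to0$ and then $\delta\to0$ proves equality in (\ref{tail}).

\section{Complex Dilation}\label{AD}

Let $\vec A=0$, and let $U$ be homogeneous of degree $k$. The dilation $f_\theta(x)=e^{3\theta/2}f(e^\theta x)$ acts by $U\to e^{k\theta}U$ and $\Pi\to e^{-\theta}\Pi$. Call the dilated kernel $\K_\theta$, and the corresponding propagator $G_\theta$. With $D=\mathrm{diag}(e^{-k\theta/2},e^{(k+2)\theta/2})$, direct multiplication gives
\begin{equation}
D\,\K_\theta(E,\ep)\,D=\begin{pmatrix}U-E'&\Pi\\ \Pi&\ep'(U-E')-2\tau\end{pmatrix},
\end{equation}
where
\begin{equation}
E'=e^{-k\theta}E,\qquad\ep'=e^{(2k+2)\theta}\ep,\qquad\tau=e^{(k+2)\theta}.
\end{equation}
This is the kernel of Appendix~\ref{AA}. For $\theta=i\omega$ with $0\le\omega<\pi/(k+2)$, the pair $(\tau,\ep')$ is admissible for some $\delta>0$ when
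\begin{equation}
-k\omega<\arg\ep<2\pi-(2k+2)\omega .
\label{sector}
\end{equation}

The resolvent of the dilated Pauli operator is compact and holomorphic in $\theta$, and real shifts of $\theta$ are unitary equivalences. Its eigenvalues and their multiplicities therefore do not depend on $\theta$ \cite{AC}. So all the estimates of Appendix~\ref{AA} hold on the same circle $\mathcal C$, locally uniformly in $\omega$.

We take the $f_i$ to be polynomials times $\exp(-|x|^{1+k/2})$. Such spinors are dense in $L^2$, so their projections can be made an orthonormal basis of the eigenspace. Their dilations are holomorphic and localized for $|\mathrm{Im}\,\theta|<\pi/(k+2)$, because $\rho\le C(1+|x|^{1+k/2})$. The matrix elements
\begin{equation}
\langle(f_i)_{\bar\theta},\,G_\theta(E,\ep)\,(f_j)_\theta\rangle
\end{equation}
are holomorphic in $\theta$ and invariant under real shifts. They are thus independent of $\theta$ as long as (\ref{sector}) holds and $|\ep|$ is small. By (\ref{rem2}), they are of order $s$ in (\ref{sector}), uniformly on $\mathcal C$.

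As $\omega$ varies, the sectors (\ref{sector}) cover $-k\pi/(k+2)<\arg\ep<2\pi$, and $k\pi/(k+2)=s\pi/2$. The matrices $Z^{(p)}$ therefore continue to this sector. The relation $Z^{(p)}(\bar\ep)=Z^{(p)}(\ep)^\dagger$ gives the rest of (\ref{big}).

For $\ep>0$ and $\omega>0$, the argument following (\ref{heff}) applies to the dilated Hamiltonian, with $\iota$ and $\iota^\dagger$ built from $(f_i)_\theta$ and $(f_i)_{\bar\theta}$. It identifies the eigenvalues of $h$ with the eigenvalues of that Hamiltonian inside $\mathcal C$. The opposite sign of $\omega$ gives their complex conjugates.

\end{document}
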